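\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\FF{\mathbb F}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\bc{\mathbf c}
\def\bu{\mathbf u}
\def\eps{\varepsilon}

\begin{document}
\title{On Brownian filtrations with separate clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A filtration with the Brownian representation property need not be Brownian. Counterexamples come from Vershik's non-standard filtrations and, by Tsirelson's theorem, from Walsh Brownian motion and the interface SDE on a star graph. We prove that both obstructions disappear when countably many Brownian motions are each given their own clock. This holds for every such filtration that is driven by its Brownian motion outside a closed null set of times. In discrete time, every filtration with trivial tail can be realized by reading independent Brownian motions in an adaptive order. Two examples delimit the result: finitely many clocks do not suffice, and there is a filtration with the representation property that no countable family of clocks generates.
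\end{abstract}

\section{Introduction and main results}

A filtration is \emph{weakly Brownian} if all its martingales are stochastic integrals of one Brownian motion, and \emph{Brownian} if it is generated by a Brownian motion. Yor \cite{Y} asked whether the first property implies the second. The classical counterexamples are of two kinds. The first, due to Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST}, rests on Vershik's discovery \cite{V} of filtrations indexed by the negative integers that have a trivial tail and independent innovations, but are not generated by independent variables. This obstruction sits at time $0+$; see \cite{E}. The second is Walsh Brownian motion, whose filtration is weakly Brownian.

\begin{theorem}[Tsirelson \cite{T}]
No Brownian filtration, of finite or infinite dimension, carries a Walsh Brownian motion with three or more rays.
\end{theorem}

The interface SDE of Hajri and Raimond \cite{HR} is a concrete instance. A solution is a pair $(X,W)$, where $W=(W^1,\dots,W^N)$ is a Brownian motion and $X$ is a Walsh Brownian motion that follows $W^i$ on the $i$-th ray. It is unique in law, and it is not strong when $N\ge3$ \cite[Theorem 2.3]{HR}. Hajri and Arnaudon \cite{HA} study the randomness that $W$ leaves undetermined, by coupling two solutions.

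In that equation all the $W^i$ run in real time. If the $i$-th noise runs only while the particle is on the $i$-th ray, a pathwise construction becomes possible. This idea comes from Mandelbaum's work on multi-armed bandits \cite{M}. It is carried out in \cite{BBKM} for two rays, and by Bayraktar, Zhang and Zhang \cite{BZZ} for any finite number. These constructions use the excursions from the vertex, and they do not touch Vershik's obstruction. In the opposite direction, \'Emery and Schachermayer \cite{ES} showed that a single random clock can make a Brownian filtration non-Brownian.

This paper takes up Yor's question when each Brownian motion may have its own clock. The answer turns out to be positive for both classical kinds of counterexample, and negative in general.

\subsection{Notations}
Continuous-time filtrations are indexed by $[0,1]$ and satisfy the usual conditions. All $\sigma$-fields are complete, and countably generated up to null sets. A $d$-dimensional $\cF$-Brownian motion $B$, $d<\infty$, has the \emph{representation property} if every $\xi\in L^2(\cF_1)$ is of the form $\EE\xi+\int_0^1K\cdot dB$ with $K$ predictable. In particular $\cF_0$ is then trivial. A filtration $\cG$ is \emph{immersed} in a larger one $\cH$ if every $\cG$-martingale is an $\cH$-martingale.

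Let $\beta=(\beta^j)_{j\in J}$ be a finite or countable family of independent Brownian motions on $\mathbb R_+$, each of finite or infinite dimension. For $u\in[0,\infty]^J$ put $\cB_u=\sigma(\beta^j_s:\ s\le u_j,\ j\in J)$. A \emph{stopping point} \cite{W} is an $\mathbb R_+^J$-valued variable $T$ such that $\{T\le u\}\in\cB_u$ for all $u$. We write $\cB_T$ for the $\sigma$-field generated by $T$ and the stopped paths $\beta^j_{\cdot\wedge T^j}$.

\begin{definition}
A filtration $\cF$ is \emph{Brownian with separate clocks} if, possibly on a larger probability space, there are such a family $\beta$ and continuous nondecreasing processes $T^j$ starting from $0$, such that for every $t$ the point $T_t=(T^j_t)_{j\in J}$ is a stopping point and $\cF_t=\cB_{T_t}$. The number of clocks is the cardinality of $J$.
\end{definition}

Thus the clocks, and everything in $\cF_t$, are functions of the portions of the $\beta^j$ read so far.

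\begin{definition}\label{thin}
We say that $B$ \emph{drives $\cF$ outside a null set of times} if there is a continuous adapted process $R\ge0$, with $\int_0^11_{\{R_t=0\}}dt=0$ a.s., such that the following holds for all $s<t$. Every $\cF_t$-measurable variable coincides a.s.\ on $\{\min_{[s,t]}R>0\}$ with a variable measurable for $\cF_s\vee\sigma(B_u-B_s:\ s\le u\le t)$.
\end{definition}

Nothing is assumed about the way information appears at the zeros of $R$.

We use two standard facts. The first is Slutsky's lemma \cite[Theorem 1]{BEKSY}: if $Z_n\to Z$ in probability in a Polish space and all these variables have the same law, then $f(Z_n)\to f(Z)$ in probability for every Borel $f$. The second follows by conditioning:
\begin{equation}\label{ind}
\text{if $\cC$ is independent of $\cD\vee\cE$ and $\cE\subset\cD\vee\cC$, then $\cE\subset\cD$.}
\end{equation}

\subsection{Main results}

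\begin{theorem}\label{main}
Suppose that $B$ has the representation property in $\cF$ and drives $\cF$ outside a null set of times. Then $\cF$ is Brownian with separate clocks. More precisely, one can take $d$-dimensional Brownian motions $\beta^0,\beta^1,\dots$ with
$$\beta^j(T^j_t)=\int_0^t1_{\{I_s=j\}}H_s\,dB_s,$$
where $I$ and $H$ are predictable, $H$ is an invertible diagonal matrix, and $(I,H)=(0,\mathrm{Id})$ outside a set of arbitrarily small $dt\otimes\PP$-measure.
\end{theorem}

Following \cite{E}, call $\cF$ \emph{Brownian after zero} if, for some $d$ and every $s>0$, the filtration $(\cF_{s+t})_t$ is generated by $\cF_s$ and an independent $d$-dimensional Brownian motion.

\begin{corollary}\label{cont}
The following filtrations are Brownian with separate clocks:
\begin{itemize}
\item[(i)] the filtration of a solution $(X,W)$ of the interface SDE, for any $N$ and any starting point;
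\item[(ii)] every filtration that is Brownian after zero and has trivial $\cF_0$.
\end{itemize}
\end{corollary}

In discrete time the only hypothesis left is Kolmogorov's zero--one law, in contrast with Vershik's theory.

\begin{corollary}\label{disc}
Let $(\cG_n)_{n\le0}$ be any filtration such that $\bigcap_n\cG_n$ is trivial. There are independent real Brownian motions $\beta^0,\beta^1,\dots$ and nondecreasing stopping points $T_n$, with $T_n\to0$ coordinatewise as $n\to-\infty$, such that $\cG$ is immersed in $(\cB_{T_n})_{n\le0}$. If each $\cG_n$ is generated by $\cG_{n-1}$ and an independent uniform variable, one can have $\cG_n=\cB_{T_n}$.
\end{corollary}

The next two theorems show that infinitely many clocks are needed, and that the second hypothesis of Theorem \ref{main} cannot be dropped.

\begin{theorem}\label{finite}
There is a Markov chain $(X_n)_{n\le0}$, with finite state spaces and trivial tail, whose filtration is not immersed in $(\cB_{T_n})_{n\le0}$ for any finite family $\beta$ and any nondecreasing stopping points $T_n$ tending to $0$. Consequently, some filtration as in Corollary \ref{cont}(ii) is not Brownian with finitely many clocks.
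\end{theorem}

\begin{theorem}\label{fat}
There is a filtration in which a real Brownian motion has the representation property, and which is not Brownian with separate clocks.
\end{theorem}

The corollaries follow quickly from Theorem \ref{main}. Consider first the interface SDE. Suppose that $W$ remains a local martingale under a probability $\mathbb Q\ll\PP$. Then $(X,W)$ is still a solution, so $\mathbb Q=\PP$ by uniqueness in law. Hence $\PP$ is extremal among the laws making $W$ a local martingale, and $W$ has the representation property by the Jacod--Yor theorem \cite{JY}. All martingales are then continuous, so $\cF_t=\cF_{t-}$ is generated by the paths up to time $t$. Take for $R$ the distance from $X$ to the vertex. While $R>0$, the increments of $W$ determine $X$.

For Corollary \ref{cont}(ii), concatenate the Brownian motions attached to the intervals $[2^{n-1},2^n]$, $n\le0$. This gives an $\cF$-Brownian motion $B$ satisfying Definition \ref{thin} with $R_t=t$. It\^o's theorem gives $\xi=\EE[\xi|\cF_s]+\int_s^1K\cdot dB$ for $s>0$. Letting $s\to0$ gives the representation property.

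For Corollary \ref{disc}, adjoin to $\cG$ an independent sequence of independent uniform variables, one at each step. The new filtration has trivial tail, and $\cG$ is immersed in it. Each of its steps is generated by a real variable with continuous conditional distribution function, hence by an independent uniform variable. It is therefore enough to treat that case. Use a Borel isomorphism to turn the $n$-th uniform variable into a Brownian path on $[2^{n-1},2^n]$. This produces a filtration $\cF$ that is Brownian after zero, with $\cF_0$ trivial and $\cF_{2^n}=\cG_n$. Corollary \ref{cont}(ii) applies to it. The same interpolation deduces the second assertion of Theorem \ref{finite} from the first.

Here is the idea behind Theorem \ref{main}. Its core is a finite construction (Section \ref{game}): one fixed function of independent symbols whose value can be revealed gradually, along \emph{any} adaptively chosen sequence of equal splittings, by reading the symbols in a suitable order. With it, in every weakly Brownian filtration, any one random variable can be recovered from Brownian motions with separate clocks up to a small error (Section \ref{decode}). Under Definition \ref{thin} this device is needed only near the zeros of $R$, so it can be applied infinitely often with summable changes (Section \ref{iterate}).

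Theorems \ref{finite} and \ref{fat} are proved in Section \ref{obs}. As in \cite{T,HA}, we compare two copies obtained by slightly perturbing the noise. Both examples are built on a variant of a finite-field example of Tsirelson, described in \cite{CL}.

\section{Proof of Theorem \ref{main}}

In this section $B$ has the representation property in $\cF$. Definition \ref{thin} is used only in Section \ref{iterate}.

\subsection{Allocations and tapes}
An \emph{allocation} is a predictable pair $\cA=(I,H)$, where $I_t\in\mathbb N$ is the \emph{arm} played at time $t$, and $H_t$ is a diagonal $d\times d$ matrix with entries $\pm h_t$, $h_t>0$. We put
$$M^j_t=\int_0^t1_{\{I_s=j\}}H_s\,dB_s,\qquad T^j_t=\int_0^t1_{\{I_s=j\}}h_s^2\,ds,$$
and require $\EE T^j_1<\infty$ for each $j$. An allocation is \emph{finite} if it takes finitely many values.

Fix once and for all independent $d$-dimensional Brownian motions $\gamma^j$, independent of $\cF_1$. The \emph{tapes} $\beta^j$ of $\cA$ are defined by
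$$\beta^j(T^j_t)=M^j_t,\qquad\beta^j(T^j_1+u)=M^j_1+\gamma^j_u\quad(u\ge0).$$
The coordinates of the $M^j$ are orthogonal martingales. By Knight's theorem \cite[Chapter V, Section 1]{RY}, the tapes are independent Brownian motions. Apply the same theorem after a stopping time $S\le1$, conditionally on an event of $\cF_S$. It shows that the \emph{unread tapes} $\beta^j(T^j_S+\cdot)-\beta^j(T^j_S)$ are independent Brownian motions, independent of $\cF_S$.

\begin{lemma}\label{pure}
If $\cF_1\subset\sigma(\beta)$, then each $T_t$ is a stopping point and $\cF_t=\cB_{T_t}$.
\end{lemma}

\begin{proof}
Fix $u$, and let $S=1\wedge\inf\{t:\ T^j_t>u_j\text{ for some }j\}$. Then $T_S\le u$ and $\{T_t\le u\}=\{t\le S\}$. Let $\cC$ be generated by the increments of each $\beta^j$ after $u_j$. By the property of the unread tapes at $S$, $\cC$ is independent of $\cF_S\vee\cB_u$. So \eqref{ind} gives $\cF_S\subset\cB_u$, and $T_t$ is a stopping point.

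Next, $\cB_{T_t}\subset\cF_t$, and $\sigma(\beta)$ is contained in the $\sigma$-field generated by $\cB_{T_t}$ and the unread tapes at time $t$. A second use of \eqref{ind} gives $\cF_t\subset\cB_{T_t}$.
\end{proof}

For two allocations put
$$\|\cA-\cA'\|_j^2=\EE\int_0^1\big|1_{\{I_s=j\}}H_s-1_{\{I'_s=j\}}H'_s\big|^2ds.$$

\begin{lemma}\label{continuity}
Let $J$ be finite and let $\Phi$ be a Borel function of the tapes with index in $J$. If $\|\cA_n-\cA\|_j\to0$ for all $j\in J$, then $\Phi(\beta_n)\to\Phi(\beta)$ in probability.
\end{lemma}

\begin{proof}
We have $M_n^j\to M^j$ and $T_n^j\to T^j$ uniformly, in probability. Drop the index $j$. For $u=T_n(t)$,
$$|\beta_n(u)-\beta(u)|\le|M_n(t)-M(t)|+|\beta(T(t))-\beta(T_n(t))|.$$
For $u>T_n(1)$,
$$|\beta_n(u)-\beta(u)|\le|M_n(1)-M(1)|+|\beta(u+T(1)-T_n(1))-\beta(u)|.$$
So $\beta_n\to\beta$ locally uniformly in probability, and Slutsky's lemma applies.
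\end{proof}

\subsection{A reading game}\label{game}
Let $A$ be a multiplicative group of the form $\{-1,1\}^r$, $r\ge1$. Its elements are called \emph{symbols}. A \emph{gate} on a finite set $U$ is a homomorphism from $A$ to the permutations of $U$. A \emph{word} is a finite sequence $\mathbf w=(\tau_1,\dots,\tau_n)$ of gates. For $x\in A^n$ it defines the permutation
$$\mathbf w(x)=\tau_1(x_1)\tau_2(x_2)\cdots\tau_n(x_n).$$
Let $\bc_U$ be a word listing every gate on $U$ once, and let $\bc_U^n$ be its $n$-fold repetition.

A reader knows the word but not $x$. He inspects symbols one at a time, and each choice may depend on what he has seen. His failure probabilities are computed for inspected symbols that are independent and uniform. The next lemma moves known factors through a product by conjugation, in the spirit of the randomization of group products in \cite{K}.

\begin{lemma}\label{extract}
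Given $U$, $m$ and $\kappa>0$, there is $n$ with the following property. For every word $\bu$ of length $m$ on $U$, the reader can, except with probability $\kappa$, inspect all symbols of $\bc_U^n$ but those at $m$ positions $i_1<\dots<i_m$, in such a way that
$$\bc_U^n(x)=\bu(x_{i_1},\dots,x_{i_m})\,a$$
for all values of the uninspected symbols. Here $a$ is a permutation known to him.
\end{lemma}

\begin{proof}
Write $\bu=(\sigma_1,\dots,\sigma_m)$. The reader goes from left to right. He keeps the product of the gates already passed in the form $\sigma_1(x_{i_1})\cdots\sigma_j(x_{i_j})\,a$, starting with $j=0$ and $a=\mathrm{id}$. Let $\tau$ be the next gate, at position $i$. If $j<m$ and $a\tau(\cdot)a^{-1}=\sigma_{j+1}$, he skips $x_i$ and increases $j$; this is legitimate because $a\tau(x_i)=\sigma_{j+1}(x_i)a$. Otherwise he inspects $x_i$ and replaces $a$ by $a\tau(x_i)$.

Suppose that $j<m$ at the start of a copy of $\bc_U$. This copy contains the gate $a^{-1}\sigma_{j+1}(\cdot)a$. If all symbols inspected before that gate are the identity, $a$ does not change and the gate is skipped. So each copy produces a skip with conditional probability at least $|A|^{-\ell}$, where $\ell$ is the length of $\bc_U$. A large $n$ therefore works.
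\end{proof}

Let $V$ be a set with $M|A|^L$ elements and let $v_0\in V$. Given integers $n_0,\dots,n_L$, put
$$\Xi(x)=\bc_V^{n_0}(x)\,v_0.$$
Say that the reader \emph{holds $U\subset V$ at depth $l$} if $|U|=M|A|^{L-l}$ and he knows a point $u\in U$ and an ordered list $y$ of uninspected symbols such that
$$\Xi(x)=\bc_U^{n_l}(y)\,u$$
for all values of the uninspected symbols. At the start he holds $V$ at depth $0$.

\begin{proposition}\label{universal}
For every $\kappa>0$, the integers $n_0,\dots,n_L$ can be chosen so that the following hold.
\begin{itemize}
\item[(i)] Suppose that the reader holds $U$ at depth $l<L$, and is given any partition $(U_z)_{z\in A}$ of $U$ into parts of equal size. By further inspections he can find, except with probability $\kappa/L$, an uninspected position $i$ and a symbol $\mu\in A$ such that, once he inspects $x_i$, he holds $U_{\mu x_i}$ at depth $l+1$.
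\item[(ii)] If he holds $U$ at depth $L$ and the uninspected symbols are independent and uniform, the law of $\Xi$ is within $\kappa$ of the uniform law on $U$ in total variation.
\end{itemize}
\end{proposition}

\begin{proof}
For uniform $y$, the random permutation $\bc_U(y)$ defines a doubly stochastic transition matrix on $U$. All its entries are positive, since every transposition is a value of some gate and all the other symbols may be the identity. So (ii) holds if $n_L$ is large.

Suppose that $n_{l+1}$ has been chosen. Take a gate $\sigma$ on $U$ with $\sigma(z)U_{z'}=U_{zz'}$ for all $z,z'$. Let $\bu$ be the concatenation of the words $\bc_{U_z}^{n_{l+1}}$, $z\in A$, each extended by the identity outside $U_z$, followed by $\sigma$. The length of $\bu$ does not depend on $U$ or on the partition. Choose $n_l$ by Lemma \ref{extract}, with failure probability $\kappa/L$. On success,
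$$\Xi=\Big(\prod_{z\in A}\bc_{U_z}^{n_{l+1}}(y^z)\Big)\,\sigma(x_i)\,a\,u,$$
where $x_i$ and the lists $y^z$ are uninspected. Let $\mu$ be such that $au\in U_\mu$. Then $\sigma(x_i)au\in U_{\mu x_i}$, and only the factor with $z=\mu x_i$ acts on this part. This proves (i).
\end{proof}

The point of the proposition is that $\Xi$ does not depend on the partitions.

\subsection{Decoding one random variable}\label{decode}

\begin{proposition}\label{decoding}
Let $0\le s<t\le1$, let $\xi$ be $\cF_t$-measurable with finitely many values, and let $\eps\in(0,1)$. There are a finite allocation on $(s,t]$, with arms taken from any prescribed infinite set, an $\cF_s$-measurable variable $\zeta$ with finitely many values, and a Borel function $\Phi$ of $\zeta$ and finitely many tapes from that set, such that
$$\PP\big(\xi\ne\Phi(\zeta,\beta)\big)\le\eps.$$
\end{proposition}

\begin{proof}
Let $\xi$ take values in $\{1,\dots,k\}$. Put $\kappa=\eps/8$ and $b=\kappa/(4k)$, and let $|\cdot|$ be the maximum norm.

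\emph{Step 1: a discrete approximation.} The probability vectors
$$\pi_u(a)=(1-\kappa)\PP(\xi=a|\cF_u)+\kappa/k,\qquad1\le a\le k,$$
form a martingale whose entries are at least $4b$. It is a stochastic integral against $B$ of a $k\times d$ matrix whose columns sum to zero. Approximate $\pi_s$ by an $\cF_s$-measurable probability vector $\zeta$. Approximate the integrand by a predictable process whose columns sum to zero, equal to $K_l$ on each interval $(s_l,s_{l+1}]$ of a uniform subdivision $s=s_0<\dots<s_L=t$. We can take $\zeta$ and the $K_l$ with finitely many values, all rational. By Doob's inequality we can arrange that, with probability at least $1-\kappa$,
\begin{equation}\label{e1}
\Big|\zeta+\sum_{i<l}K_i\,\Delta_iB-\pi_{s_l}\Big|\le b\quad\text{for all }l\le L,
\end{equation}
where $\Delta_iB=B_{s_{i+1}}-B_{s_i}$. The bound is uniform in time, so it survives refinement of the subdivision.

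Choose $c>0$ such that $|K_lv|\le b$ whenever $|v|\le c$. Refine the subdivision so that, with probability at least $1-\kappa$,
\begin{equation}\label{e2}
|\Delta_lB|\le c/2\quad\text{for all }l<L.
\end{equation}

Let $\lambda=(t-s)/L$. For small $\theta>0$ and small rational $\delta>0$, put $s_l'=s_l+\theta\lambda$ and $q=\lfloor(1-2\theta)\lambda/\delta^2\rfloor$. A \emph{$\delta$-move} of a real path lasts until the path is at distance $\delta$ from its position at the start of the move. Let $z_l\in A:=\{-1,1\}^{d\times q}$ record the signs of the first $q$ successive $\delta$-moves of each coordinate of $B$ after $s'_l$. Let $\Sigma(z)\in\mathbb Z^d$ be the vector of row sums of $z$.

A move has mean duration $\delta^2$. So, as $\delta\to0$, the $q$-th move ends at a time tending in probability to $s_{l+1}-\theta\lambda$. Choosing first $\theta$ and then $\delta$, we obtain that, with probability at least $1-\kappa$,
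\begin{equation}\label{e3}
\text{these moves end before }s_{l+1}\ \text{ and }\ |\delta\Sigma(z_l)-\Delta_lB|\le c/(2L),\quad\text{for all }l<L.
\end{equation}
Put $\phi(z)=\delta\Sigma(z)$ if $|\delta\Sigma(z)|\le c$, and $\phi(z)=0$ otherwise. Then $\sum_z\phi(z)=0$. Define
$$Y_l=\zeta+\sum_{i<l}K_i\,\phi(z_i).$$
When \eqref{e1}--\eqref{e3} hold, $|Y_l-\pi_{s_l}|\le2b$ for all $l$. It follows that
\begin{equation}\label{e4}
Y_l+K_l\phi(z)\ge0\ \text{ for all $l<L$ and $z\in A$},\qquad Y_L(\xi)\ge1-2\kappa.
\end{equation}

\emph{Step 2: the partitions.} Let $M$ be a common denominator of all possible entries of $\zeta$ and $K_l\phi(z)$, and let $|V|=M|A|^L$. For each value of $\zeta$, colour $V$ with $k$ colours in proportions $\zeta$. Suppose that $U\subset V$ has $M|A|^{L-l}$ points, with colour proportions $Y_l$. Under \eqref{e4}, $U$ can be split into equal parts $U_z$ with proportions $Y_l+K_l\phi(z)$. Indeed, the required counts are nonnegative integers, and they add up to those of $U$.

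Take $\Xi:A^n\to V$ from Proposition \ref{universal}. Assign one arm to each of the $n$ positions, and keep one spare arm. The symbol $x_i$ at position $i$ consists of the signs of the first $q$ successive $1$-moves of each coordinate of the corresponding tape. Define $\Phi(\zeta,\beta)$ to be the colour of $\Xi(x)$.

\emph{Step 3: the allocation.} At time $s_l$ the reader holds a set $U$ at depth $l$, with proportions $Y_l$. He is given the partition of Step 2, which is $\cF_{s_l}$-measurable.

Cut $(s_l,s'_l]$ into $n$ equal slots. Each inspection required by Proposition \ref{universal}(i) is made by playing the corresponding arm for one slot with $H=h\,\mathrm{Id}$. Take $h$ so large that a slot fails to complete the symbol with probability at most $\kappa/(nL)$. By symmetry, the symbol obtained in a completed slot is uniform and independent of the past, so the reader's failure bound applies. Unused slots go to the spare arm.

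At time $s_l'$ the reader has found $i$ and $\mu$. On $(s'_l,s_{l+1}]$ play the arm of position $i$, with entries $\pm\delta^{-1}$. During the $p$-th $\delta$-move of the $e$-th coordinate of $B$, $p\le q$, the sign of the $e$-th entry is $\mu_{e,p}$; afterwards it is $+1$. Then $x_i=\mu z_l$. So at time $s_{l+1}$ the reader holds $U_{\mu x_i}=U_{z_l}$, whose proportions are $Y_{l+1}$.

If one of these operations cannot be completed, play the spare arm from then on. This defines a finite allocation.

\emph{Step 4: the error.} Outside an event of $\cF_t$ of probability at most $5\kappa$, the conditions \eqref{e1}--\eqref{e3} hold, all slots are completed and the reader never fails. He then holds at depth $L$ a set with proportions $Y_L$. The uninspected arms have never been played, so their tapes are the $\gamma^j$. Given $\cF_t$, their symbols are therefore independent and uniform. By Proposition \ref{universal}(ii) and \eqref{e4}, the colour of $\Xi$ is $\xi$ with conditional probability at least $1-3\kappa$. The total error is at most $8\kappa=\eps$.
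\end{proof}

\subsection{Successive corrections}\label{iterate}
Assume now that $B$ drives $\cF$ outside a null set of times.

\begin{lemma}\label{perturb}
Let $\cA$ be a finite allocation and let $J$ be a finite set containing the arms it uses. Let $\xi$ be $\cF_1$-measurable with finitely many values, and let $\eps>0$. There are a finite allocation $\cA'$ and a Borel function $\Phi$ of finitely many of its tapes $\beta'$ such that
$$(dt\otimes\PP)(\cA'\ne\cA)\le\eps,\qquad\max_{j\in J}\|\cA'-\cA\|_j\le\eps,\qquad\PP\big(\xi\ne\Phi(\beta')\big)\le\eps.$$
\end{lemma}

\begin{proof}
The arms of $J$ will be played only with values taken by $\cA$. So $\|\cA'-\cA\|_j^2\le C\,(dt\otimes\PP)(\cA'\ne\cA)$ for $j\in J$, where $C$ depends only on $\cA$. It is thus enough to make the first and third quantities arbitrarily small. Fix $\kappa\in(0,1)$.

After a change on a set of measure at most $\kappa$, we may assume that $\cA$ equals an $\cF_{t_i}$-measurable value $(I_i,H_i)$ on each $(t_i,t_{i+1}]$, where $t_i=i/m$. The integer $m$ may then be replaced by any multiple. Choose $\rho>0$ with $\EE\int_0^11_{\{R_t\le\rho\}}dt<\kappa$, and put $G_i=\{R_{t_i}\ge\rho\}$. Since $R$ is continuous, for large $m$ we have
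\begin{equation}\label{grid}
\frac1m\sum_{i<m}\PP(G_i^c)\le\kappa,\qquad\PP\Big(\bigcup_{i<m}\big(G_i\cap\{\min_{[t_i,t_{i+1}]}R=0\}\big)\Big)\le\kappa.
\end{equation}
On $(t_i,t_{i+1}]$, the allocation $\cA'$ will equal $\cA$ on $G_i$. On $G_i^c$ it will equal an allocation $\cA^i$ that uses its own set of arms, disjoint from $J$ and from those of the other $\cA^l$. The total change then has measure at most $2\kappa$.

The clocks of the arms of $J$ under $\cA'$ do not depend on the choice of the $\cA^i$, and at time $t_i$ they take finitely many values. Let $\omega_i$ be the finitely valued variable consisting of these clocks, $1_{G_i}$, $I_i$ and $H_i$. On $G_i$, the path $\Delta_i=(B_u-B_{t_i})_{t_i\le u\le t_{i+1}}$ is a Borel function of $\omega_i$ and the tapes $\beta'^j$, $j\in J$.

We construct finitely valued $\cF_{t_i}$-measurable variables $\xi_i$ by backward induction, starting from $\xi_m=\xi$. Suppose that $\xi_{i+1}$ is given.
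\begin{itemize}
\item By Definition \ref{thin}, $\xi_{i+1}$ agrees on $\{\min_{[t_i,t_{i+1}]}R>0\}$ with a variable measurable for $\cF_{t_i}\vee\sigma(\Delta_i)$. Except with probability $\kappa/m$, that variable equals a Borel function of $\Delta_i$ and a finitely valued $\cF_{t_i}$-measurable variable $\zeta_i'$.
\item Proposition \ref{decoding} gives $\cA^i$ and $\zeta_i$ such that, except with probability $\kappa/m$, $\xi_{i+1}$ is a Borel function of $\zeta_i$ and the tapes of $\cA^i$. On $G_i^c$ these tapes coincide with the corresponding tapes of $\cA'$.
\end{itemize}
Put $\xi_i=(\omega_i,\zeta_i',\zeta_i)$. Then there are Borel functions $\Psi_i$ such that $\xi_{i+1}=\Psi_i(\xi_i,\beta')$ for all $i$, outside the second event in \eqref{grid} and a further event of probability at most $2\kappa$. Since $\cF_0$ is trivial, $\xi_0$ is constant. Composing the $\Psi_i$ gives $\Phi$, with error at most $3\kappa$.
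\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps\in(0,1)$. Take finitely valued variables $\xi_n$, $n\ge1$, such that the $\sigma(\xi_n)$ increase and generate $\cF_1$. Start from $\cA_0=(0,\mathrm{Id})$ and $J_0=\{0\}$. Obtain $\cA_n$ and $\Phi_n$ by applying Lemma \ref{perturb} to $\cA_{n-1}$, $J_{n-1}$ and $\xi_n$, with precision
$$\eps_n=2^{-n}\min(\eps,\delta_1,\dots,\delta_{n-1}).$$
Let $J_n$ be a finite set containing $J_{n-1}$, $n$, and all arms used by $\cA_n$ or $\Phi_n$. By Lemma \ref{continuity}, choose $\delta_n>0$ such that every allocation within $\delta_n$ of $\cA_n$, for all $\|\cdot\|_j$ with $j\in J_n$, has tapes satisfying
\begin{equation}\label{last}
\PP\big(\xi_n\ne\Phi_n(\beta)\big)\le2^{1-n}.
\end{equation}
By the Borel--Cantelli lemma, $\cA_n$ is eventually constant $dt\otimes\PP$-almost everywhere. Its limit $\cA$ differs from $\cA_0$ on a set of measure at most $\eps$. By Fatou's lemma, $\|\cA-\cA_n\|_j\le\sum_{i>n}\eps_i\le\delta_n$ for $j\in J_n$. So $\cA$ is an allocation, and its tapes satisfy \eqref{last} for every $n$. Hence $\cF_1\subset\sigma(\beta)$, and Lemma \ref{pure} completes the proof.
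\end{proof}

\section{Two obstructions}\label{obs}

We first record some properties of a stopping point $T$. If $E\in\cB_T$, then $E\cap\{T\le u\}\in\cB_u$. In particular, $T^j$ is a stopping time of the filtration
$$\cG^j_u=\sigma(\beta^i:\ i\ne j)\vee\sigma(\beta^j_s:\ s\le u),$$
and $\cB_T\subset\cG^j_{T^j}$. When $J$ is finite, the usual dyadic approximation of $T$ shows that the processes $\beta^j(T^j+\cdot)-\beta^j(T^j)$ are independent Brownian motions, independent of $\cB_T$.

We also need an estimate on polynomials. Let $X$ be a random polynomial over $\FF_q$ whose two lowest coefficients are independent and uniform, and whose other coefficients are fixed. Its values are pairwise independent and uniform. Hence, for $f:\FF_q^2\to\mathbb R$,
\begin{equation}\label{var}
\operatorname{Var}\Big(\frac1q\sum_{z\in\FF_q}f(z,X(z))\Big)\le\frac1q\cdot\frac1{q^2}\sum_{z,y}f(z,y)^2.
\end{equation}

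\subsection{Proof of Theorem \ref{finite}}
The following lemma is a form of the cylinder intersection bound of Babai, Nisan and Szegedy \cite{BNS}.

\begin{lemma}\label{box}
Let $\theta=(\theta^1,\dots,\theta^r)$ have independent components, and let $f(\theta)$ take finitely many values, each with probability at most $1/q$. For each $k$, let $D_k$ be a set of at most $m$ values which is a function of $(\theta^i)_{i\ne k}$. Then
$$\PP\big(f(\theta)\in D_1\cap\dots\cap D_r\big)\le m^r\,q^{-1/2^r}.$$
\end{lemma}

\begin{proof}
Enumerating the sets, it suffices to bound by $q^{-1/2^r}$ the probability of $E=\{f=g_1=\dots=g_r\}$, where $g_k$ does not depend on $\theta^k$. Let $\tilde\theta$ be an independent copy of $\theta$. Consider the $2^r$ vectors obtained by taking each component from $\theta$ or from $\tilde\theta$. By $r$ applications of the Cauchy--Schwarz inequality, they all lie in $E$ with probability at least $\PP(E)^{2^r}$. On that event, changing one component does not change $f$, so $f(\theta)=f(\tilde\theta)$. This has probability at most $1/q$.
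\end{proof}

\emph{The chain.} For $n\le0$ let $q_n=2^{2^{|n|}}$, and let $X_n$ be a uniform polynomial of degree less than $4$ over $\FF_{q_n}$. Since $q_n^2=q_{n+1}^4$, we may identify $\FF_{q_n}^2$ with the state space at time $n+1$. Given the past, $X_{n+1}$ is a uniform point of the graph $\Gamma(X_n)\subset\FF_{q_n}^2$. The uniform laws are consistent with these transitions. By \eqref{var}, applied to centred functions, the $n$-th transition operator divides variances by at least $q_n$. With the Markov property, this shows that the tail is trivial. Note that two distinct graphs have at most three common points.

Suppose that the filtration of the chain is immersed in $(\cB_{T_n})$, with $r$ Brownian motions and $T_n\to0$. Then $X_n$ is $\cB_{T_n}$-measurable and, given $\cB_{T_n}$, $X_{n+1}$ is uniform on $\Gamma(X_n)$.

\emph{Two copies.} Fix $\delta>0$. Write $\beta=(\iota,\omega)$, where $\iota$ consists of the paths on $[0,\delta]$ and $\omega$ of the increments after $\delta$. Let $\beta'=(\iota',\omega)$, where $\iota'$ is an independent copy of $\iota$. A prime indicates that a function of $\beta$ is evaluated at $\beta'$. Fix $n_0<0$ and put
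$$G=\{T_{n_0}\le(\delta,\dots,\delta)\},\qquad\alpha_n=\PP(G',\,X'_n=X_n\,|\,\beta),\qquad\lambda_n=2^{-n^2}.$$
The events $G\cap\{X_{n_0}=x\}$ depend only on $\iota$. Hence $\alpha_{n_0}\le q_{n_0}^{-4}\le\lambda_{n_0}$. We claim that, for $n<0$,
\begin{equation}\label{claim}
\PP(G,\ \alpha_n\le\lambda_n,\ \alpha_{n+1}>\lambda_{n+1})\le e_n:=2r\frac{\lambda_n}{\lambda_{n+1}}+\Big(\frac3{\lambda_n}\Big)^rq_n^{-1/2^r}.
\end{equation}

For $1\le k\le r$, put
$$a_k=\PP(G',\ X'_{n+1}=X_{n+1},\ T_n'^k\le T_n^k\,|\,\beta).$$
Given $\omega$, consider the measures $\mu_x(du)=\PP(G,\,X_{n+1}=x,\,T^k_n\in du\,|\,\omega)$. Then $\alpha_{n+1}$ is the total mass of $\mu_{X_{n+1}}$, and $a_k=\mu_{X_{n+1}}([0,T^k_n])$. At most $1/\lambda_{n+1}$ of these measures have mass greater than $\lambda_{n+1}$. For each of them, the set $\{u:\ \mu_x([0,u])<2\lambda_n\}$ has mass at most $2\lambda_n$. Therefore
\begin{equation}\label{rank}
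\PP(G,\ \alpha_{n+1}>\lambda_{n+1},\ a_k<2\lambda_n)\le2\lambda_n/\lambda_{n+1}.
\end{equation}

Next put
$$\nu_k(x)=\PP\big(X_n'\ne X_n,\ x\in\Gamma(X_n)\cap\Gamma(X_n'),\ T_n'^k\le T_n^k\,\big|\,\beta\big),\qquad D_k=\{x:\ \nu_k(x)\ge\lambda_n\}.$$
Since $\sum_x\nu_k(x)\le3$, we have $|D_k|\le3/\lambda_n$. Also $\nu_k(X_{n+1})\ge a_k-\alpha_n$. So $X_{n+1}\in D_k$ whenever $\alpha_n\le\lambda_n$ and $a_k\ge2\lambda_n$.

Let $\theta^k=\beta^k(T_n^k+\cdot)-\beta^k(T^k_n)$. In the filtration $\cK_u=\cG^k_u\vee\sigma(\iota')$, the process $\beta^k$ is a Brownian motion. Both $T_n^k$ and $T_n'^k$ are $\cK$-stopping times, at which $X_n$ and $X_n'$ respectively are known. Thus the event defining $\nu_k(x)$ belongs to $\cK_{T_n^k}$. This $\sigma$-field is independent of $\theta^k$, and it contains $\cB_{T_n}$ and the $\theta^i$, $i\ne k$. It follows that $D_k$ is measurable for $\cB_{T_n}\vee\sigma(\theta^i:\ i\ne k)$. Lemma \ref{box}, applied conditionally on $\cB_{T_n}$, gives
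$$\PP(X_{n+1}\in D_1\cap\dots\cap D_r)\le(3/\lambda_n)^r\,q_n^{-1/2^r}.$$
Together with \eqref{rank}, this proves \eqref{claim}.

\emph{Conclusion.} We have $\lambda_n/\lambda_{n+1}=2^{2n+1}$, and $q_n$ is doubly exponential in $|n|$. So $\sum_ne_n<\infty$. Choose $m<0$, depending only on $r$, with $\sum_{n<m}e_n\le1/4$. For $n_0<m$, \eqref{claim} gives $\PP(G,\,\alpha_m>\lambda_m)\le1/4$. Hence
$$\PP(X_m=X_m')\le2\PP(G^c)+\EE[1_G\,\alpha_m]\le2\PP(G^c)+\tfrac14+\tfrac12.$$
Letting $n_0\to-\infty$ gives $\PP(X_m=X'_m)\le3/4$ for every $\delta$. But $\beta'\to\beta$ as $\delta\to0$, so this probability tends to $1$ by Slutsky's lemma. This contradiction proves the theorem.\qed

\subsection{Proof of Theorem \ref{fat}}
We place a chain of the preceding type just after every time in $[0,1/4)$, in such a way that a discrepancy in any one of them propagates to larger scales.

\emph{The filtration.} Let $B$ be a real Brownian motion. A \emph{node} of level $j\ge2$ is a dyadic interval $v=[i2^{-j},(i+1)2^{-j})\subset[0,1/4)$. Its \emph{children} $v',v''$ are its two halves, and its \emph{window} is $W_v=v+2\cdot2^{-j}$. The windows of the children end no later than $W_v$ begins.

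Cut $W_v$ into $2^j$ equal intervals, and let $h_{v,1},\dots,h_{v,2^j}$ be the normalized Haar functions supported on them. All the $h_{v,i}$ together form an orthonormal family. Put $q_j=2^{2^j}$, and let
$$z_v=\Big(\operatorname{sgn}\int h_{v,i}\,dB\Big)_{i\le2^j}\in\{-1,1\}^{2^j},$$
which we regard as an element of $\FF_{q_j}$.

Identify $\FF_{q_{j+1}}$ with $\FF_{q_j}^2$ as a set. Suppose that the level-$(j+1)$ nodes carry variables $y_w\in\FF_{q_{j+1}}$. For $v$ of level $j$, let $X_v$ be the polynomial of degree less than $8$ over $\FF_{q_j}$ whose coefficients, starting with the constant term, are listed by $(y_{v'},y_{v''},z_{v'},z_{v''})$. Set
\begin{equation}\label{rec}
y_v=X_v(z_v).
\end{equation}
If the variables $y$ of level $j+1$ are independent, uniform and independent of $B$, then so are those of level $j$, because of the constant terms. By Kolmogorov's extension theorem, there is a family $(y_v)$ that satisfies \eqref{rec} and has this property at every level.

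Let $\cF$ be the smallest filtration, satisfying the usual conditions, to which $B$ is adapted and in which $y_v$ is known at the end of $W_v$. Then $X_v$ is known when $W_v$ begins.

\begin{lemma}
The process $B$ is an $\cF$-Brownian motion with the representation property.
\end{lemma}

\begin{proof}
Define $\cF^j$ like $\cF$, but using only the variables $y$ of level $j$. These filtrations increase with $j$ and generate $\cF$. Since $B$ is a Brownian motion in each of them, it is one in $\cF$.

Let $\xi$ be bounded and $\cF_1^{j_0}$-measurable; such variables are dense in $L^2(\cF_1)$. For $j>j_0$, It\^o's theorem between the times at which the $y_v$ are revealed gives
$$\xi=\EE\xi+\int_0^1K^j\,dB+\sum_{v\text{ of level }j}\Delta_v.$$
Here $K^j$ is $\cF^j$-predictable, and $\Delta_v$ is the jump of $\EE[\xi|\cF^j_t]$ at the end of $W_v$. These jumps are orthogonal.

Let $p$ be the parent of $v$. Let $\cC$ be generated by all the variables $y$ of level $j$, by $B-\sum_i(\int h_{p,i}\,dB)\int_0^\cdot h_{p,i}$, and by the absolute values of the $\int h_{p,i}\,dB$. Then $z_p$ is independent of $\cC$, and $\cC$ contains $\cF^j$ at the end of $W_v$. Define $\cC_0$ in the same way, but without $y_{p'}$ and $y_{p''}$.

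As $\xi$ is a function of $B$ and of the variables $y$ of level $j-1$, we have $\xi=f(z_p,X_p(z_p))$, where $f$ is a $\cC_0$-measurable function bounded by $\|\xi\|_\infty$. So
$$Z:=\EE[\xi|\cC]=\frac1{q_{j-1}}\sum_zf(z,X_p(z)).$$
By \eqref{var}, $Z_0=\EE[Z|\cC_0]$ satisfies $\EE(Z-Z_0)^2\le\|\xi\|_\infty^2/q_{j-1}$. The martingale of $Z_0$ does not jump when $y_v$ is revealed, because $y_v$ is independent of $\cC_0$ and the strict past taken together. Hence $\EE\Delta_v^2\le\EE(Z-Z_0)^2$, and
$$\sum_v\EE\Delta_v^2\le2^j\|\xi\|_\infty^2/q_{j-1}\longrightarrow0.$$
Stochastic integrals form a closed subspace of $L^2$, so the lemma follows.
\end{proof}

Let $Q$ be an $\cF$-predictable process with values in $\{0,1\}$. Call a window $W$ \emph{good for $Q$} if $\int_W(1-Q_t)\,dt\le|W|/50$.

\begin{lemma}\label{guess}
Let $v$ have level $j$. Let $\cH$ be a filtration on $W_v$ which contains $\cF$ and in which $\int Q\,dB$ is a martingale. If $g\in\FF_{q_j}$ is measurable for $\cH$ at the start of $W_v$, then
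$$\PP(z_v=g,\ W_v\text{ is good for }Q)\le C\,2^{-j},$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $n=2^j$ and $h_i=h_{v,i}$, and regard $g$ as a vector of signs. Write $\zeta_i=\int h_i\,dB=\zeta_i'+\zeta_i''$, with $\zeta'_i=\int h_iQ\,dB$. On $\{z_v=g\}$,
\begin{equation}\label{split}
\sum_i|\zeta_i|\le\sum_ig_i\zeta'_i+\Big(n\sum_i(\zeta_i'')^2\Big)^{1/2}.
\end{equation}
By Chebyshev's inequality, each of the following holds except with probability $O(1/n)$.
\begin{itemize}
\item $\sum_i|\zeta_i|\ge3n/5$, since the $\zeta_i$ are independent standard Gaussian variables and $\sqrt{2/\pi}>3/5$.
\item $\sum_ig_i\zeta_i'\le n/5$, since this is an $\cH$-stochastic integral with variance at most $n$.
\item $\sum_i\big((\zeta_i'')^2-\int h_i^2(1-Q)\,dt\big)\le n/50$, since the terms are $\cF$-martingale differences with bounded variances.
\end{itemize}
If $W_v$ is good, then $\sum_i\int h_i^2(1-Q)\,dt\le n/50$. The right side of \eqref{split} is then at most $2n/5$, which is impossible.
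\end{proof}

\emph{One clock.} Suppose that $\cF$ is Brownian with separate clocks. Splitting the Brownian motions into coordinates, we may take them real. Since $\cF_{1/4}$ is not trivial, some clock $T=T^k$ moves on $[0,1/4]$ with positive probability. Write $\cG=\cG^k$.

The process $M_t=\beta^k(T_t)$ is a continuous local martingale of $(\cG_{T_t})_t$, with bracket $T$. It is adapted to the smaller filtration $\cF$, so it is an $\cF$-local martingale. Hence $M=\int H\,dB$ for some predictable $H$. Put $Q=1_{\{H\ne0\}}$, so that
\begin{equation}\label{QB}
\int Q\,dB=\int QH^{-1}\,dM.
\end{equation}
The set $\{Q=1\}$ has positive measure in $(0,1/4)\times\Omega$. By Lebesgue's differentiation theorem and Fubini's theorem, there is $s\in(0,1/4)$ such that
$$h^{-1}\int_s^{s+h}(1-Q_t)\,dt\longrightarrow0\quad\text{as }h\downarrow0$$
with positive probability.

Let $v_j$ be the node of level $j$ containing $s$. Write $W_j,X_j,z_j$ for its window, polynomial and sign vector, and put $Y_j=(z_j,X_j(z_j))$. Then $W_j\subset(s,s+3\cdot2^{-j}]$, and $X_j$ determines $Y_{j+1}$. Let $G_m$ be the event that all $W_j$ with $j\ge m$ are good for $Q$. By the choice of $s$,
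\begin{equation}\label{positive}
\lim_{m\to\infty}\PP(G_m)>0.
\end{equation}

\emph{Two copies.} Put $\cE=\cG_{T_s}$ and $b_u=\beta^k(T_s+u)-\beta^k(T_s)$. Then $b$ is a Brownian motion independent of $\cE$, and every variable under consideration is measurable for $\cE\vee\sigma(b)$. For $t\ge s$, the variable $S_t=T_t-T_s$ is a stopping time of $\cE\vee\sigma(b_{u'}:\ u'\le u)$, at which $\cF_t$ is known.

Fix $\delta>0$. Obtain $\hat b$ from $b$ by replacing its increments on $[0,\delta]$ with those of an independent Brownian motion $\gamma$. A hat indicates that $b$ is replaced by $\hat b$, the $\cE$-measurable data being kept. Given $\cE$, the pair $(b,\hat b)$ is exchangeable.

In the filtration $\cK_u=\cE\vee\sigma(\gamma)\vee\sigma(b_{u'}:\ u'\le u)$, the process $b$ is a Brownian motion and $\hat b$ is adapted. By \eqref{QB}, $\int Q\,dB$ is a martingale of $\cH_t=\cK_{S_t}$ after time $s$. Let $a_j$ be the left end of $W_j$. On $\{\hat S_{a_j}\le S_{a_j}\}$, both $X_j$ and $\hat X_j$ are $\cH_{a_j}$-measurable. If $X_j\ne\hat X_j$ but $Y_j=\hat Y_j$, then $z_j$ is one of the at most seven roots of $X_j-\hat X_j$. Lemma \ref{guess} applies to each root. Exchanging the two copies treats the event $\{S_{a_j}\le\hat S_{a_j}\}$. Hence, for $j\ge m$,
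\begin{equation}\label{down}
\PP\big(G_m\cap\hat G_m\cap\{Y_j=\hat Y_j,\ X_j\ne\hat X_j\}\big)\le14\,C\,2^{-j}.
\end{equation}

Now consider $\cK^*_u=\cE\vee\sigma(\hat b)\vee\sigma(b_{u'}:\ u'\le u)$, in which $b_{\cdot\wedge\delta}$ is a martingale. Put $Q^*_t=Q_t1_{\{S_t<\delta\}}$. By \eqref{QB}, $\int Q^*\,dB$ is a martingale of $(\cK^*_{S_t})_{t\ge s}$, and $\hat z_j$ is known from the start in this filtration. Since $S$ is continuous and $S_s=0$, almost surely $Q^*=Q$ on $W_j$ for all large $j$. Applying Lemma \ref{guess} with $g=\hat z_j$ and letting $j\to\infty$, we get
\begin{equation}\label{bottom}
\PP\big(G_m\cap\{z_j=\hat z_j\text{ for all }j\ge m\}\big)=0.
\end{equation}

\emph{Conclusion.} Suppose that $G_m\cap\hat G_m$ occurs, that $Y_m=\hat Y_m$, and that none of the events in \eqref{down} occurs. Then $X_m=\hat X_m$, so $Y_{m+1}=\hat Y_{m+1}$, and so on. Thus $z_j=\hat z_j$ for all $j\ge m$, which has probability zero by \eqref{bottom}. Therefore, for every $\delta$,
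$$\PP\big(G_m\cap\hat G_m\cap\{Y_m=\hat Y_m\}\big)\le28\,C\,2^{-m}.$$
As $\delta\to0$, the left side tends to $\PP(G_m)$ by Slutsky's lemma. This contradicts \eqref{positive} for large $m$.\qed

\medskip
\noindent\textbf{Final remarks and open problems.}
Proposition \ref{decoding} applies to every weakly Brownian filtration, including that of Theorem \ref{fat}. In that example each variable can be decoded approximately, but no single allocation decodes them all. We have not found a necessary and sufficient condition for being Brownian with separate clocks, and the following questions are also left open.
\begin{itemize}
\item For each $r$, is there a filtration that needs exactly $r$ clocks?
\item Is the Wiener filtration Brownian with separate clocks under every equivalent change of measure?
\item Is the filtration of Theorem \ref{fat} immersed in a filtration that is Brownian with separate clocks?
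\end{itemize}

\end{document}
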